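# Limiting lines on reducible hypersurfaces: an elementary proof of Wu's theorems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=G(2,n+1)$ be the Grassmannian of lines in complex $\mathbb P^n$, with universal bundle $U$. The lines on a generic hypersurface of degree $d$ form a cycle of class $c_{d+1}(S^dU^*)$. A hypersurface that breaks into two pieces can acquire many more lines: a smooth cubic surface has $27$, while the union of a plane and a quadric has infinitely many. Which of these are limits, and how are the limits shared between the pieces? Katz [K] answered this for quintic threefolds, and Wu [W1] in general. We give a short elementary proof of Wu's results.

Consider a family of hypersurfaces
$$X_s=KL+sD(s),\qquad s\in\Delta,$$
where $K$, $L$, $D(s)$ are forms of degrees $k\ge1$, $l\ge1$, $d=k+l$, and $D(s)$ is holomorphic in $s$. Put $D=D(0)$. We assume that the triple $(K,L,D)$ is generic; the higher order terms are arbitrary.

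Let $\sigma_{lim}$ be the set of limits of lines on $X_s$ as $s\to0$, $s\neq0$. Let $\sigma_K$ be the set of lines in $K$ that meet $K\cap L\cap D$ at least $l$ times, counted with multiplicity, and define $\sigma_L$ symmetrically. Write $c(V-W)=c(V)/c(W)$. We prove the following three statements, which are Theorems 2.3, 3.1 (in its general form 3.13) and 4.1 of [W1].

**Theorem 2.2.** *The class of $\sigma_K$ is $c_{k+1}(S^kU^*)\,c_l(S^dU^*-S^kU^*)$, and symmetrically for $\sigma_L$.*

**Theorem 3.1.** *These two classes add up to $c_{d+1}(S^dU^*)$. The same identity holds with any rank two bundle in place of $U^*$.*

**Theorem 4.1.** $\sigma_{lim}=\sigma_K\cup\sigma_L$.

In [W1] the identity is proved by a partial fraction computation in four lemmas. The description of $\sigma_{lim}$ uses Katz's criterion for deforming a line, the cohomology of normal bundles, the irreducibility of an incidence variety, and an explicit example.

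Wu later found more conceptual proofs, which also cover linear spaces of higher dimension. In [W2] the limits are identified by dynamic intersection theory and a theorem of Fulton and Lazarsfeld on infinitesimal intersection classes. The shortest earlier route to the identity that we know is in [W3, Corollary 3.14 and (3.17)]: discard the lines in $K\cap L$, and compute the excess contributions of the two remaining families. Both arguments rest on the refined intersection products of Fulton and MacPherson.

Here no obstruction theory, normal cone or excess intersection formula is needed. Two observations replace them.

* For Theorem 3.1, every sum of a Chern root of $S^kU^*$ and a Chern root of $S^lU^*$ is a Chern root of $S^dU^*$. Division with remainder turns this into the identity.
* For Theorem 4.1, the degenerate equation $KL+sD(s)=0$ on a line follows from
$$K=tp,\qquad L=uq,\qquad D(s)=pq,\qquad s=-tu,$$
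where $p$ and $q$ are unknown binary forms. This system is transverse by Bertini's theorem, so the implicit function theorem moves its solutions.

Sections 3 and 4 carry out these two arguments. Section 2 proves the class formula by what is essentially Wu's own argument, included to keep the paper self-contained.

Both devices have precedents. The division in Section 3 is the one behind Alon's Combinatorial Nullstellensatz [A]. Adding an unknown to make a degenerating equation regular is familiar from Mori's examples [M] and from the small resolution of $KL+sD=0$. An auxiliary divisor on the line also appears in the class computation of [W2, Section 3].

## 2. The classes of $\sigma_K$ and $\sigma_L$

Put $E_m=S^mU^*$. Its fiber at a line $\alpha$ is the $(m+1)$-dimensional space of binary forms of degree $m$ on $\alpha$. A form $F$ of degree $m$ on $\mathbb P^n$ gives a section $\alpha\mapsto F_\alpha$ by restriction, and these sections span every fiber. Set
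$$\tau=\{\alpha\mid K_\alpha=0,\ L_\alpha=0\},\qquad 
\sigma_K^\circ=\{\alpha\mid K_\alpha=0,\ L_\alpha\ne0,\ L_\alpha\text{ divides }D_\alpha\},$$
and define $\sigma_L^\circ$ symmetrically. A line of $\tau$ meets $D$ in $d$ points or lies in it, so
$$\sigma_K=\sigma_K^\circ\cup\tau,\qquad \sigma_L=\sigma_L^\circ\cup\tau .$$

Call a section of a vector bundle *transverse* if its derivative is surjective at each of its zeros. We use Bertini's theorem in the following form.

**Lemma 2.1.** *Let $E$ be a vector bundle on a smooth variety $M$, let $e_0$ be a section, and let $W$ be a finite-dimensional space of sections spanning every fiber. Then $e-e_0$ is transverse for generic $e\in W$.*

*Proof of Lemma 2.1.* The set $Z=\{(x,e)\mid e(x)=e_0(x)\}\subset M\times W$ is an affine bundle over $M$, hence smooth. Its tangent space at $(x,e)$ is
$$\{(v,f)\mid d(e-e_0)_x(v)+f(x)=0\}.$$
This maps onto $W$ exactly when $d(e-e_0)_x$ is surjective. By generic smoothness, a generic $e$ is a regular value of $Z\to W$. ∎

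In particular, we may assume that the sections $K$, $(K,L)$ and $(K,L,D)$ of the corresponding bundles on $G$ are transverse. The set $F_K$ of lines in $K$ is then smooth of codimension $k+1$, and $\tau$ has codimension $l+1$ in $F_K$. Throughout, such loci may be empty. All our genericity conditions are constructible, so we are free to choose $D$ after $K$ and $L$.

We need two basic facts about Chow groups. The zero set of a transverse section represents the top Chern class [F, Proposition 14.1]. Removing a closed subset of codimension greater than $j$ does not change the Chow group in codimension $j$ [F, Proposition 1.8].

Let $[\sigma_K]$ be the sum of the classes of the components of $\sigma_K$ of codimension $d+1$, each taken once. We will see in Section 4 that there are no other components.

**Theorem 2.2.** *The set $\sigma_K^\circ$ is smooth of codimension $d+1$ in $G$, and*
$$[\sigma_K]=c_{k+1}(E_k)\,c_l(E_d-E_k).$$
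*The symmetric statement holds for $\sigma_L$.*

*Proof of Theorem 2.2.* Wherever $L_\alpha\neq0$, multiplication by $L$ embeds $E_k$ as a subbundle $LE_k$ of $E_d$. The quotient $Q$ has rank $l$ and Chern class $c(E_d-E_k)$.

On the smooth variety $F_K\setminus\tau$, the section of $Q$ induced by $D$ is transverse by Lemma 2.1, and its zero set is $\sigma_K^\circ$. This proves the first claim. It also shows that $[\sigma_K]$ and $c_l(E_d-E_k)\cap[F_K]$ agree on $F_K\setminus\tau$. Since $\tau$ has codimension $l+1$, they agree on $F_K$. Push forward to $G$, where $[F_K]=c_{k+1}(E_k)$. ∎

**Example.** Let $K$ be a quadric and $L$ a plane in $\mathbb P^3$, and write $c_i=c_i(U^*)$. Then $[\sigma_K]=12c_1^2c_2$ and $[\sigma_L]=6c_1^2c_2+9c_2^2$. Both $c_1^2c_2$ and $c_2^2$ are the class of a point, which gives the familiar $27=12+15$.

## 3. The identity by division with remainder

**Theorem 3.1.** *For every vector bundle $V$ of rank two and all $k,l\geq1$, with $d=k+l$,*
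$$c_{k+1}(S^kV)\,c_l(S^dV-S^kV)+c_{l+1}(S^lV)\,c_k(S^dV-S^lV)=c_{d+1}(S^dV).\tag{3.2}$$
*In particular, $[\sigma_K]+[\sigma_L]$ is the class of the lines on a generic hypersurface of degree $d$.*

*Proof of Theorem 3.1.* By the splitting principle we may work in the polynomial ring $R=\mathbb Z[a,b]$, where $a,b$ stand for the Chern roots of $V$. Put
$$P_m(x)=\prod_{i=0}^m\bigl(x+(m-i)a+ib\bigr)=\sum_{j=0}^{m+1}c_j(S^mV)\,x^{m+1-j}.$$
This polynomial has $m+1$ distinct roots in $R$. A root of $P_k$ plus a root of $P_l$ is a root of $P_d$.

Divide $P_d(x+y)$ with remainder in two ways. Let $A(x,y)$ be its quotient by $P_k(x)$, as a polynomial in $x$. Let $B(x,y)$ be its quotient by $P_l(y)$, as a polynomial in $y$. We claim that
$$P_d(x+y)=A(x,y)P_k(x)+B(x,y)P_l(y).\tag{3.3}$$

Let $H$ be the left side minus the right side. A monomial $x^iy^j$ of $P_d(x+y)$ has $i+j\le k+l+1$, and it contributes to $B$ only if $j\ge l+1$. So $B$ has degree at most $k$ in $x$. The same is true of the remainder $P_d(x+y)-AP_k(x)$. Hence $\deg_xH\le k$, and by symmetry $\deg_yH\le l$.

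But $H(x,y)=0$ whenever $x$ is one of the $k+1$ roots of $P_k$ and $y$ is one of the $l+1$ roots of $P_l$, because all three terms of (3.3) vanish there. Since $R$ is a domain, counting roots in one variable at a time gives $H=0$.

Now expand in powers of $1/x$:
$$\frac{P_d(x)}{P_k(x)}=\sum_{j\ge0}c_j(S^dV-S^kV)\,x^{l-j}.$$
The polynomial part is $A(x,0)$, so $A(0,0)=c_l(S^dV-S^kV)$. Likewise $B(0,0)=c_k(S^dV-S^lV)$. Setting $x=y=0$ in (3.3) gives (3.2). ∎

**Remark.** The companion formula [W1, Proposition 3.14] is another coefficient of (3.3). Only the monomial $x^ky^{l+1}$ contributes to the coefficient of $x^k$ in $B$, which is therefore $\binom{d+1}{k}$. Set $y=0$ in (3.3), divide by $P_k(x)$, and compare coefficients of $x^{-1}$. The result is
$$c_{l+1}(S^dV-S^kV)=\binom{d+1}{k}c_{l+1}(S^lV).$$

## 4. The limiting lines are exactly $\sigma_K\cup\sigma_L$

By definition, $\alpha\in\sigma_{lim}$ if there are $s_i\to0$, $s_i\ne0$, and lines $\alpha_i\subset X_{s_i}$ with $\alpha_i\to\alpha$. The proof below uses neither of the preceding theorems.

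**Theorem 4.1.** *We have $\sigma_{lim}=\sigma_K\cup\sigma_L$. Moreover, $\sigma_K^\circ$ is dense in $\sigma_K$, and $\sigma_L^\circ$ is dense in $\sigma_L$.*

*Proof of Theorem 4.1.* Let $\alpha\in\sigma_{lim}$, with $s_i$ and $\alpha_i$ as above. Then $K_\alpha L_\alpha=0$. If both factors vanish, then $\alpha\in\tau$. Otherwise, say $K_\alpha=0$ and $L_\alpha\neq0$. Near $\alpha$, the vectors
$$D(s_i)_{\alpha_i}=-s_i^{-1}K_{\alpha_i}L_{\alpha_i}$$
lie in the subbundle $LE_k$. So does their limit $D_\alpha$, and thus $\alpha\in\sigma_K^\circ$.

For the opposite inclusion, let $M$ be the total space of $E_k\oplus E_l$. Its points are triples $(\alpha,p,q)$, where $p$ and $q$ are forms of degrees $k$ and $l$ on the line $\alpha$. For complex numbers $t,u$ with $-tu\in\Delta$, consider the following equations on $M$:
$$K_\alpha=tp,\qquad L_\alpha=uq,\qquad D(-tu)_\alpha=pq.\tag{4.2}$$
If they hold and $s=-tu$, then $(X_s)_\alpha=(tu+s)pq=0$, so $\alpha\subset X_s$.

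Every line of $\sigma_K\cup\sigma_L$ occurs in a solution for one of three values of $(t,u)$:

* For $\alpha\in\sigma_K^\circ$, take $(t,u)=(0,1)$, $q=L_\alpha$, $p=D_\alpha/L_\alpha$.
* For $\alpha\in\sigma_L^\circ$, take $(t,u)=(1,0)$, $p=K_\alpha$, $q=D_\alpha/K_\alpha$.
* For $\alpha\in\tau$, take $(t,u)=(0,0)$ and any factorization $D_\alpha=pq$. One exists because binary forms split into linear factors.

At each of these three values, (4.2) equates two sections of the pullback of $E_k\oplus E_l\oplus E_d$ to $M$. One is the generic section $(K,L,D)$, and the other is the fixed section $(tp,uq,pq)$. By Lemma 2.1 their difference is transverse. By the implicit function theorem, each solution therefore extends to a holomorphic family of solutions, defined for all nearby $(t,u)$. Approaching the given value through points with $tu\ne0$ exhibits $\alpha$ as a limit of lines on $X_s$ with $s\neq0$. This proves the equality.

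Finally, let $\alpha\in\tau$ have $D_\alpha\ne0$, so that $q\neq0$. The nearby solutions with $t=0$ and $u\ne0$ give lines of $\sigma_K^\circ$ tending to $\alpha$. Such $\alpha$ are dense in $\tau$, because $(K,L,D)$ is transverse on $G$. Hence $\sigma_K^\circ$ is dense in $\sigma_K$, and likewise for $L$. ∎

The same equations give [W1, Corollary 4.11].

**Corollary 4.3.** *If $d=2n-3$, the lines on $X_s$ have no monodromy around $s=0$.*

*Proof of Corollary 4.3.* Here $\tau$ is empty and $\sigma_{lim}$ is finite. Since $G$ is compact, for small $s\ne0$ every line $\beta\subset X_s$ is close to some $\alpha\in\sigma_{lim}$, say $\alpha\in\sigma_K^\circ$. Then $(\beta,\,D(s)_\beta/L_\beta,\,L_\beta)$ solves (4.2) for $(t,u)=(-s,1)$, and it is close to the solution attached to $\alpha$. The number of scalar equations is $2d+3=\dim M$, so the nearby solution is unique and holomorphic in $s$. ∎

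**Remarks.**

1) In [W1], $\sigma_K$ is described both by the $l$-fold incidence condition used here and by the conditions $\alpha\subset K$, $\alpha\cap L\subset D$. The two descriptions agree outside $\tau$ and give the same class. Read literally, the second omits the lines of $\tau$ that do not lie in $D$, such as the common line of the two planes when a quadric surface degenerates. These lines are limits, so the second set must be replaced by its closure. By Theorem 4.1 that closure is our $\sigma_K$.

2) Suppose, as in [W1], that the lines on $X_s$ form a scheme of the expected dimension for $s\neq0$. Then Theorem 4.1 also holds as an equality of cycles. Indeed, the limit cycle contains each component of $\sigma_K\cup\sigma_L$ with multiplicity at least one, and $\sigma_K$ and $\sigma_L$ share no component. By Theorems 2.2 and 3.1, its Plücker degree is that of $[\sigma_K]+[\sigma_L]$. So every multiplicity is one.

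## References

[A] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. **8** (1999), 7–29.

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[K] S. Katz, *Degenerations of quintic threefolds and their lines*, Duke Math. J. **50** (1983), 1127–1135.

[M] S. Mori, *On a generalization of complete intersections*, J. Math. Kyoto Univ. **15** (1975), 619–646.

[W1] X. Wu, *Chern classes and degenerations of hypersurfaces and their lines*, arXiv:alg-geom/9205003.

[W2] X. Wu, *Refined intersection products and limiting linear subspaces of hypersurfaces*, arXiv:alg-geom/9304002.

[W3] X. Wu, *Residual intersections and some applications*, arXiv:alg-geom/9403001.
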